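\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{The sharp bilinear Strichartz estimate on two-dimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a bilinear Strichartz estimate on rescaled flat two-dimensional tori, rational or irrational, whose constant is optimal on the square torus for all frequencies and all scalings. It replaces the $N_2^\epsilon$ loss of Fan, Staffilani, Wang and Wilson by one explicit logarithmic term. On a fixed torus there is no loss once $N_1\gtrsim N_2\log N_2$. We also obtain the sharp estimate on unrescaled rectangular tori of dimension three.
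\end{abstract}
\maketitle

\section{Introduction}

Fan, Staffilani, Wang and Wilson \cite{FSWW} used decoupling to prove a bilinear Strichartz estimate on rescaled irrational tori, with a loss of $N_2^\epsilon$. Here we find the true size of that loss in dimension two. We also find it in dimension three outside a small range of parameters.

\subsection{Statement of the problem and main results}
Let $\Gamma\subset\RR^d$ be a $1$-separated lattice and let $\TT^d$ be the flat torus with dual lattice $\Gamma$. For $\lambda\ge1$ put $\TT^d_\lambda=\lambda\TT^d$. Every flat torus is of this form. Write $U_\lambda(t)=e^{it\Delta}$ for the Schr\"odinger flow on $\TT^d_\lambda$. For $N_1\ge N_2\ge2$, let $\cB_d=\cB_d(\lambda,N_1,N_2)$ be the best constant in
\[
\|U_\lambda(t)\phi_1\,U_\lambda(t)\phi_2\|_{L^2([0,1]\times\TT^d_\lambda)}^2\le \cB_d\,\|\phi_1\|_{L^2}^2\|\phi_2\|_{L^2}^2,
\qquad \operatorname{supp}\hat\phi_j\subset\{N_j/2\le|\xi|\le2N_j\}.
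\]
For rectangular tori and $d=2,3$, the main theorem of \cite{FSWW} states that
\begin{equation}\label{old}
\cB_d\lesssim_\epsilon N_2^\epsilon\Big(\frac1\lambda+\frac{N_2^{d-1}}{N_1}\Big).
\end{equation}

\begin{thm}\label{main}
Let $\lambda\ge1$ and $N_1\ge N_2\ge2$. On every flat two-dimensional torus,
\begin{equation}\label{main2}
\cB_2\lesssim\frac1\lambda+\frac{N_2}{N_1}+\frac{N_2}{N_1}\,\frac{\log N_2}{\lambda^2}.
\end{equation}
On every rectangular three-dimensional torus,
\begin{equation}\label{main3}
\cB_3\lesssim\frac1\lambda+\frac{N_2^2}{N_1}+\min\Big\{1,\ \frac1\lambda+\frac{N_2^2}{N_1}\Big\}\frac{\log N_2}{\lambda^2}.
\end{equation}
If $\Gamma=\ZZ^d$ and $N_2$ is large, then the reverse of \eqref{main2} holds for all $\lambda$ and $N_1$, and
\begin{equation}\label{low3}
\cB_3\gtrsim\frac1\lambda+\frac{N_2^2}{N_1}+\frac{\log N_2}{\lambda^3}.
\end{equation}
\end{thm}

The constant in \eqref{main2} is an absolute constant divided by the area of $\TT^2$, so it is uniform over the tori of \cite{FSWW}. The constant in \eqref{main3} may depend on $\TT^3$.

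In dimension two, \eqref{old} therefore holds with $\epsilon=0$ whenever
\[
\log N_2\lesssim\lambda^2+\lambda N_1/N_2,
\]
and on the square torus this condition is necessary. For $\lambda=1$ the sharp constants on the square tori are
\[
\cB_2\sim1+\frac{N_2}{N_1}\log N_2,\qquad \cB_3\sim\log N_2+\frac{N_2^2}{N_1}.
\]

\begin{rem}
The bounds \eqref{main3} and \eqref{low3} agree if $\lambda\lesssim1$, if $\lambda N_2^2\lesssim N_1$, or if $\log N_2\lesssim\lambda^2(1+N_2^2/N_1)$. In the remaining range they differ by at most a factor $(\log N_2)^{1/3}$. We expect \eqref{low3} to be the truth but have not proved it. We do not treat $d\ge4$, and we do not claim that the logarithmic terms are attained on each individual irrational torus.
\end{rem}

We deduce \eqref{main2} from a bound for almost rectangles having one side in a narrow cone. For $H\ge1$ let $k(\tau)=(1-|\tau|/H)_+$. For finitely supported $f,g\ge0$ on $\RR^d$ define
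\begin{equation}\label{defP}
P_u(f,g)=\sum_{x,v}f(x)f(x+u)g(x+v)g(x+u+v)\,k(u\cdot v).
\end{equation}

\begin{thm}\label{angular}
Let $f\ge0$ be supported on a $1$-separated subset of $\RR^2$ of diameter at most $r$. Let $\Omega$ be a double cone of aperture $\delta$ with vertex at the origin. Then
\[
\sum_{u\in\Omega\setminus\{0\}}P_u(f,f)\lesssim\Big(\sqrt H+\delta\big(H+\log(2+r)\big)\Big)\|f\|_{\ell^2}^4 .
\]
\end{thm}

The point is that the logarithm carries the full factor $\delta$.

\subsection{Background and motivation}
On $\RR^2$ the bilinear estimate holds with constant $N_2/N_1$, by Bourgain \cite{Bo}. The version on $\TT^2_\lambda$ was introduced by De Silva, Pavlovi\'c, Staffilani and Tzirakis \cite{DPST} for use in the I-method. Their counting argument needs a rational torus, and \cite{FSWW} removed this restriction using ideas of Bourgain and Demeter \cite{BD}. Lossless estimates are known for $\lambda\ge N_1$, by Hani \cite{Ha}, and on the waveguides $\RR\times\TT_\lambda$ and $\RR^m\times\TT^n_\lambda$, $m\ge2$, by Deng, Fan, Yang, Zhao and Zheng \cite{DFYZZ}. J.~Wang \cite{Wa} improves \cite{FSWW} for data on thin shells in higher dimensions, still with an $N_2^\epsilon$ loss.

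For the linear $L^4$ estimate, Herr and Kwak \cite{HK} found the sharp loss $(\log N)^{1/4}$ on the square torus. M.~Wang and Xiong \cite{WX} obtained $(\log N)^{1/2}$ on irrational tori. The preprint \cite{E}, on endpoint decoupling in $\RR^3$, bounds the weighted number of rectangles by the entropy of the weights. Through H\"older's inequality, linear estimates give at best $\cB_2\lesssim\log N_2$ on the unit square torus, however large $N_1$ is.

We claim no novelty for the linear bound in Proposition \ref{linear}. We prove it because we need it with the parameter $H$, and because its proof is used again in dimension three. That proof is a form of Eldan's stochastic localization \cite{El} and is close in spirit to \cite{WX,E}. From \cite{WX} we also take the use of positive definite kernels in \eqref{defP}, and the idea of averaging thin parallelograms over pairs of discs without losing a constant. The count in an annulus in Section \ref{secA} follows Takaoka and Tzvetkov \cite{TT}. The main new ingredients are Lemmas \ref{B} and \ref{C}, which turn a linear bound into an angular one. The proof of \eqref{main2} is self-contained.

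\subsection{Notation}
Functions $f,g$ are nonnegative and finitely supported on $1$-separated sets, and $\|f\|=\|f\|_{\ell^2}$. We put
\[
Q(f,g)=\sum_uP_u(f,g),\qquad S(f)=Q(f,f).
\]
A \emph{term} is a triple $(x,u,v)$ for which the summand in \eqref{defP}, its \emph{weight}, is nonzero. We write $y=x+v$, and $D=v+u$, $D'=v-u$ for the diagonals. In the plane, for $u\ne0$, we let $\theta(u)\in\RR/\pi\ZZ$ be the angle of the line $u^\perp$. Finally, $w(t)=e^{-t^2/2}$.

\section{Proof of \eqref{main2} assuming Theorem \ref{angular}}

\subsection{Reduction to parallelograms}
Put $H=\lambda^2$, $r=\lambda N_2$ and $R=\lambda N_1$. Let $f$ and $g$ be the $\ell^2$-normalized Fourier coefficients of $\phi_2$ and $\phi_1$, indexed by $\Gamma$ and for the moment complex. Then
\[
\int_{\TT^d_\lambda}|U_\lambda(t)\phi_1U_\lambda(t)\phi_2|^2=\frac1{|\TT^d_\lambda|}\sum_{x,u,v}f(x)\overline{f(x+u)g(x+v)}g(x+u+v)e^{-8\pi^2it\,u\cdot v/H}.
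\]
Integration against a fixed Fej\'er kernel in $t$ replaces the exponential by $k(u\cdot v)$. This kernel is bounded below near $0$, and time translation changes only the phases of $f$ and $g$. Conversely, for $f,g\ge0$ the expression is even in $t$, and we may test it against a short triangle function, whose Fourier transform is nonnegative. Hence
\begin{equation}\label{red}
\cB_d\sim|\TT^d_\lambda|^{-1}\sup Q(f,g),
\end{equation}
where the supremum is over unit vectors $f,g\ge0$ supported in $r/2\le|x|\le2r$ and $R/2\le|x|\le2R$ respectively.

The same computation, with the mean value over $\RR^d$ in place of the integral over the torus, shows that $S(f)^{1/4}$ is an $L^4$ norm for any finite support. So the triangle and H\"older inequalities apply to it.

\subsection{Positivity}
Since $k$ is positive definite, the sum $Q(f,g)$ has three Hilbert space structures.
\begin{itemize}
\item[(a)] For fixed $u$, it pairs $f(x)f(x+u)$ with $g(y)g(y+u)$ through a positive semidefinite kernel. In particular $P_u(f,g)^2\le P_u(f,f)P_u(g,g)$.
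\item[(b)] For fixed $v$, it is a positive semidefinite quadratic form in $f(x)g(x+v)$.
\item[(c)] For a fixed centre $\zeta$, it is a positive semidefinite quadratic form in $f(\zeta-D/2)g(\zeta+D/2)$, because $4u\cdot v=|D|^2-|D'|^2$.
\end{itemize}
We also use two Schur tests. Let $\chi(u,v)\ge0$ be even in $u$. By the arithmetic-geometric mean inequality and the symmetry $(x,u,v)\mapsto(x+u,-u,v)$,
\begin{equation}\label{schur}
\sum_{\text{terms}}\chi\cdot\text{weight}\le\sum_{x,x'}f(x)^2g(x')^2\,n(x,x').
\end{equation}
Here $n(x,x')$ is the sum of $\chi$ over the terms $(x,u,v)$ with $x+v=x'$ (the \emph{side test}), or over those with $x+D=x'$ (the \emph{diagonal test}). In both cases $u$ runs over a $1$-separated set.

In the plane, the side test shows that for $\rho\ge1$
\begin{equation}\label{short}
\text{the terms with $|u|\le\rho$ and $|v|\gtrsim H$ contribute }O(\rho\|f\|^2\|g\|^2),
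\end{equation}
since $u$ then lies in a strip of bounded width. Moreover, every term with $u,v\neq0$ satisfies
\begin{equation}\label{angle}
|\sin(\theta(u)-\arg v)|\le H/(|u||v|).
\end{equation}

\subsection{Conclusion}
Let $d=2$. Every term has $|u|\le4r$. Covering the support of $g$ by boundedly overlapping discs, we may assume that it lies in a disc of radius $O(r)$. We claim that
\[
Q(f,g)\lesssim\sqrt H+\frac rR\big(H+\log(2+r)\big).
\]
If $R\lesssim r$, this follows from (a) and Theorem \ref{angular} with $\delta=\pi$; the vector $u=0$ contributes $1$. Otherwise $|v|\sim R$ in every term. If $R\le H$, the side test gives $Q\lesssim rH/R$. If $R>H$, we discard the terms with $|u|\le\sqrt H$ by \eqref{short}. For the others $H/(|u|R)\le|u|/R$, so by \eqref{angle} the vector $u$ lies in a fixed double cone of aperture $O(r/R)$. Now (a) and Theorem \ref{angular} prove the claim. Dividing by $\lambda^2$ and using $\log\lambda\le H$ gives \eqref{main2}.

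\section{An overview of the proof of Theorem \ref{angular}}

Fix a finite $1$-separated set $X\subset\RR^2$. All functions in this section are supported on $X$, and all constants are absolute. We start from the linear estimate.

\begin{prop}\label{linear}
If $X$ has diameter at most $r$, then $S(f)\lesssim(H+\log(2+r))\|f\|^4$.
\end{prop}

Let $\nu_f$ be the $\pi$-periodic measure on $\RR$ that places the mass $P_u(f,f)$ at each representative of $\theta(u)$, for each $u\ne0$. Define
\[
K(\delta)=\sup_{\|f\|=1,\ \theta_0\in\RR}\int w\Big(\frac{\theta-\theta_0}\delta\Big)\,d\nu_f(\theta).
\]
The function $K$ is nondecreasing. Also $K(s\delta)\le sK(\delta)$ for $s\ge1$, because $w(\cdot/s)$ is a mixture of translates of $w$ of total mass $s$. In particular $K$ is continuous. Theorem \ref{angular} follows from Proposition \ref{linear} and the next statement.

\begin{prop}\label{transfer}
Suppose that $L\ge H$ and that $S(f)\le L\|f\|^4$ for all $f$. Then $K(\delta)\lesssim\sqrt H+\delta L$ for $0<\delta\le1$.
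\end{prop}

A \emph{pair of width $\epsilon$} consists of unit vectors $f,g$ supported in discs of radius $\epsilon R$ whose centres are at distance $R\ge H$. Choose coordinates in which the centres lie on the $x_1$-axis, and put
\[
Q_\delta(f,g)=\sum_uw\Big(\frac{u_2}{\delta R}\Big)P_u(f,g).
\]
Let $B(\delta,\eta)$ be the supremum of $Q_\delta$ over pairs of width $\delta/\eta^2$, or $0$ if there are none. From now on $\eta$ is smaller than a suitable absolute constant.

The first lemma bounds $K$ by $B$ with constant almost $1$.

\begin{lem}\label{A}
If $\delta\le\eta^8$, then
\[
K(\delta)\le\max\{C\delta H,\ (1+C\eta)B(\delta,\eta)\}+C\eta^{-1}\sqrt H .
\]
\end{lem}

The other two lemmas go in the opposite direction, with a strict gain. Lemma \ref{B} prevents $K$ from being nearly constant, and Lemma \ref{C} prevents it from growing like a power less than one.

\begin{lem}\label{B}
There is a constant $A>1$ such that every pair of width $\epsilon\le1/A$ satisfies
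\[
Q(f,g)\le(1-1/A)K(A\epsilon)+A\sqrt H .
\]
\end{lem}

\begin{lem}\label{C}
Let $\delta\le\eta^8$ and $0<\tau\le\kappa\le1$. Suppose that $K(s\delta)\le s^{1-\kappa}K(\delta)$ for $1\le s\le2$. Then
\[
B(\delta,\eta)\le(1+C\eta)\max\Big\{\Big(1-\frac{\kappa\tau^2}{64}\Big)K(\delta),\ \frac12K(\delta)+\frac C\kappa K(\tau\delta)\Big\}+C\eta^{-5}\sqrt H .
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{transfer} assuming the three lemmas]
Combine Lemmas \ref{A} and \ref{B} with a fixed small $\eta$. For small $\delta$ we get
\[
K(\delta)\le(1-c)K(A'\delta)+C(\sqrt H+\delta H),
\]
where we may assume $(1-c)A'\ge2$. Iterating, we find $\beta\in(0,1)$ such that for small $\delta$
\begin{equation}\label{decay}
K(\tau\delta)\lesssim\tau^\beta\big(K(\delta)+\delta H\big)+\sqrt H,\qquad0<\tau\le1 .
\end{equation}

Put $\delta_0=\sqrt H/L\le1$ and $\gamma=\beta/(10(\beta+2))$. On $[\delta_0,1]$ consider
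\[
\phi(\delta)=\delta\exp\big((\delta_0/\delta)^\gamma-\delta^\gamma\big)\sim\delta,
\]
and let $\delta$ be a point where $K/\phi$ is largest. It suffices to show that $K(\delta)\lesssim\delta L$ at this point, since values below $\delta_0$ are covered by monotonicity. As $K(1)\lesssim L$, we may assume that $\delta$ is small. We may also assume that $K(\delta)\ge\delta H$.

Let $\kappa=\frac\gamma2\max(\delta,\delta_0/\delta)^\gamma$. Differentiating $\log\phi$ gives $\phi(s\delta)\le s^{1-\kappa}\phi(\delta)$ for $1\le s\le2$. By maximality, the hypothesis of Lemma \ref{C} holds. Take $\tau=c_1\kappa^{1/\beta}$, with $c_1$ so small that \eqref{decay} gives
\[
C\kappa^{-1}K(\tau\delta)\le\tfrac14K(\delta)+C'\kappa^{-1}\sqrt H .
\]
Take $\eta=c_2\kappa\tau^2$ with $c_2$ small. Then $\eta\sim\max(\delta,\delta_0/\delta)^{1/10}$, so $\delta\le\eta^8$ for small $\delta$. Lemmas \ref{A} and \ref{C} now give
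\[
K(\delta)\le\max\{C\delta H,\ (1-\eta)K(\delta)\}+C\eta^{-5}\sqrt H .
\]
Hence $K(\delta)\lesssim\delta H+\eta^{-6}\sqrt H\lesssim\delta H+(\delta/\delta_0)\sqrt H\lesssim\delta L$.
\end{proof}

Proposition \ref{linear} is proved in Section \ref{secL}, and the three lemmas in Sections \ref{secA}--\ref{secC}. Section \ref{sec3} treats dimension three. The lower bounds are in the appendix.

\section{Gaussian localization}\label{secL}

Let $X\subset\RR^d$ be finite, with $d\in\{2,3\}$. Write $\bar x\in\RR^2$ for the first two coordinates of $x$. For a term put
\[
\ell=\max(|\bar u|,|\bar v|),\qquad\Theta=\frac{|\bar u\cdot\bar v|}{|\bar u||\bar v|},
\]
with $\Theta=1$ if $\bar u=0$ or $\bar v=0$. The next lemma says that $S$ is controlled by the failure of its terms to be true rectangles.

\begin{lem}\label{loc}
Fix $R_0>0$. Let $\psi_0$ be the best constant in $S(f)\le\psi_0\|f\|^4$ for $f$ on $X$ whose support projects into a square of side $R_0$. For $R\in\{R_0,2R_0,4R_0,\dots\}$, let $\psi(R)$ be the best constant, for all $f$ on $X$, in
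\[
\sum_{\text{terms of }S(f),\ R<\ell\le2R}\Theta\cdot\mathrm{weight}\le\psi(R)\|f\|^4 .
\]
Then $S(f)\lesssim(\psi_0+\sum_R\psi(R))\|f\|^4$ for all $f$ on $X$.
\end{lem}

\begin{proof}
Let $\|f\|=1$ and $s_0=R_0^{-2}$. For $s>0$ and $z\in\RR^2$ put
\[
\gamma_s(z)=\frac s{2\pi}e^{-s|z|^2/2},\quad f_{s,z}(x)=f(x)\gamma_s(\bar x-z)^{1/2},\quad m=\|f_{s,z}\|^2,\quad a=\frac1m\sum_x\bar x\,f_{s,z}(x)^2 .
\]
Then $\int m\,dz=1$ and $\nabla_zm=s(a-z)m$.

Fix a term of weight $F$ in $S(f)$. Let $\zeta$ be the projection of its centre and let $\Lambda=(|\bar u|^2+|\bar v|^2)/4$. Its weight in $S(f_{s,z})$ is $F_{s,z}=Fe^{-s\Lambda}G^2$, where $G=\gamma_s(z-\zeta)$. Both $G$ and $m$ solve $\partial_s=-\frac1{2s^2}\Delta_z$, so integration by parts gives
\[
\frac d{ds}\int\frac{G^2}m\,dz=\frac1{s^2}\int m\Big|\nabla\frac Gm\Big|^2dz=\int\frac{G^2}m|\zeta-a|^2\,dz .
\]
After rescaling $z$, one sees that $\int G^2/m\,dz\to1$ as $s\to0$. Put
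\[
\Phi=\int\frac{F_{s_0,z}}m\,dz,\qquad I[\,\cdot\,]=\int_0^{s_0}\!\!\int(\,\cdot\,)\frac{F_{s,z}}m\,dz\,ds .
\]
We obtain
\begin{equation}\label{ident}
F=\Phi+I\big[\Lambda-|\zeta-a|^2\big],\qquad\text{and hence}\qquad I\big[|\zeta-a|^2\big]\le\Phi+I[\Lambda].
\end{equation}

If $\bar u\ne0$, let $n$ be a unit normal to $\bar u$ in $\RR^2$ and set
\[
E_u=\big((\bar x-a)\cdot n\big)\big((\bar y-a)\cdot n\big)=\big((\zeta-a)\cdot n\big)^2-\tfrac14(\bar v\cdot n)^2 .
\]
If $\bar u=0$, set $E_u=0$. Define $E_v$ symmetrically. By (a) and (b), the sums of $F_{s,z}E_u$ and of $F_{s,z}E_v$ over all terms are nonnegative. On the other hand,
\[
\Lambda-|\zeta-a|^2+E_u+E_v\le\Theta\big(\Lambda+|\zeta-a|^2\big).
\]
Indeed, when $\bar u,\bar v\neq0$ we have $(\bar v\cdot n)^2=(1-\Theta^2)|\bar v|^2$, and the sum of the projections onto the two normals has norm $1+\Theta$. The other cases are immediate. Summing \eqref{ident} over all terms, we conclude that
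\[
S(f)\le2\sum\Phi+2\sum\Theta\,I[\Lambda].
\]

To bound the first sum, tile the plane by squares of side $R_0$ and let $J=1+|\bar x-z|^2/R_0^2$. The triangle and Cauchy--Schwarz inequalities give
\[
S(f_{s_0,z})\lesssim\psi_0\|Jf_{s_0,z}\|^4\le\psi_0\,m\,\|J^2f_{s_0,z}\|^2 .
\]
Hence $\sum\Phi\lesssim\psi_0$.

In the second sum, the terms with $\ell\le R_0$ have total weight $O(\psi_0m^2)$ in $S(f_{s,z})$, by a covering with boundedly overlapping squares. They contribute $O(s_0R_0^2\psi_0)=O(\psi_0)$.

A term with $R<\ell\le2R$ has a vertex whose projection is at distance at least $R/2$ from $z$. The bound defining $\psi(R)$ extends to four different nonnegative functions, up to a constant: apply it to the sum of their normalizations. So for these terms
\[
\sum\Theta\int\frac{F_{s,z}}m\,dz\lesssim\psi(R)\int\|f_{s,z}\|\,\|f_{s,z}1_{|\bar x-z|\ge R/2}\|\,dz\le\psi(R)e^{-sR^2/16}.
\]
Multiplying by $\Lambda\lesssim R^2$ and integrating in $s$ gives $O(\psi(R))$.
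\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Take $R_0=\sqrt H$. The side test gives $\psi_0\lesssim H$. To bound $\psi(R)$ we may assume $|u|\le|v|$. For fixed $x,v$ and dyadic $1\le\rho\le2R$, there are $O(\rho(1+H/R))=O(\rho\sqrt H)$ terms with $|u|\sim\rho$. Each has $\Theta\le\Theta^{3/4}\lesssim(H/\rho R)^{3/4}$. Including $u=0$, the side test gives
\[
\psi(R)\lesssim1+H^{5/4}R^{-1/2}.
\]
Now sum over dyadic $R$ with $\sqrt H\le R\le r$.
\end{proof}

\section{Proof of Lemma \ref{A}}\label{secA}

Let $W_\delta(\theta)=\sum_{j\in\ZZ}w((\theta+j\pi)/\delta)$ and $\|f\|=1$. After a rotation, we must bound $\sum_{u\ne0}W_\delta(\theta(u))P_u(f,f)$. Call a term with $u\neq0$ \emph{bad} if
\[
\min(|D|,|D'|)\le10H\qquad\text{or}\qquad|u|\max(|D|,|D'|)<H/(\eta\delta).
\]

\subsection{The bad terms}
We use the diagonal test. The function $W_\delta$ is dominated by a combination of indicators of arcs of length $\delta$, with coefficients of bounded sum. So for fixed $D$ we count a $1$-separated set of vectors $u$ that lie in a double cone of aperture $\delta$ and satisfy $|u\cdot(D-u)|\le H$.

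Suppose that $|D|\le11H$. The discs of radius $1/2$ about these points lie in $\mathcal A=\{u:|u\cdot(D-u)|\le CH\}$. They also lie in the union of the cone and two strips of width $1$. Every line meets $\mathcal A$ in a set of length $O(\sqrt H)$. The cone meets $\mathcal A$ in area $O(\delta H)$, because $\int_{|t(t-b)|\le CH}|t|\,dt\lesssim H$ for all $b$. So there are $O(\sqrt H+\delta H)$ points.

Suppose that $|D|>11H$. The points lie in an annulus of bounded width, so $O(1+\rho)$ of them lie in any disc of radius $\rho$. Write $u=te$ with $|e|=1$. Then $u$ is within $\sqrt H$ of $0$ or of $(D\cdot e)e$, and the latter point ranges over an arc of length $O(\delta|D|)$. A bad term also has $|u|<H/(\eta\delta|D|)$. So the number of points is
\[
\lesssim\min\Big(\sqrt H+\delta|D|,\ 1+\frac H{\eta\delta|D|}\Big)\lesssim\sqrt{H/\eta}.
\]
Thus the bad terms contribute at most
\begin{equation}\label{bad}
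C\sqrt{H/\eta}+C\delta H\sum_{|x-x'|\le11H}f(x)^2f(x')^2 .
\end{equation}

\subsection{From directions to thin parallelograms}
Reflection in the line $u^\perp$ takes $D'$ to a point within $2H/|u|$ of $D$. So for a term that is not bad,
\[
\theta(u)=\tfrac12(\arg D+\arg D')+O(\eta\delta)\pmod\pi .
\]
Replacing $\theta(u)$ by this half sum changes $W_\delta$ by $O(\eta W_{2\delta}(\theta(u)))$. The total error is $O(\eta K(\delta))$. We then enlarge the sum to all terms with $|D|,|D'|>10H$.

Since $W_\delta$ has positive Fourier coefficients, the kernel
\[
k\big(\tfrac14(|D|^2-|D'|^2)\big)\,W_\delta\big(\tfrac12(\arg D-\arg D')\big)
\]
is positive semidefinite. It is invariant under reflecting both $D$ and $D'$ in the first axis. For each centre, our sum pairs the function in (c), restricted to $|D|>10H$, with its reflection through this kernel. By Cauchy--Schwarz it is at most
\[
T_\delta=\sum_{|D|,|D'|>10H}W_\delta(\alpha)\cdot\text{weight},\qquad\alpha=\tfrac12(\arg D-\arg D')\in[-\tfrac\pi2,\tfrac\pi2].
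\]
The Fourier coefficients of $2W_\delta-W_{2\delta}$ are nonnegative, so $T_{2\delta}\le2T_\delta$. Also
\[
W_\delta(\alpha)\le w(\alpha/\delta)1_{|\alpha|\le\delta/\eta}+C\eta W_{2\delta}(\alpha).
\]
At the cost of a factor $1+C\eta$, we may therefore keep only the terms with $|\alpha|\le\delta/\eta$ and replace $W_\delta(\alpha)$ by $w(\alpha/\delta)$.

For these terms, $2|u|=|D-D'|\le\frac15+2\delta|D|/\eta$. Since $u=0$ or $|u|\ge1$, it follows that $|u|\lesssim\delta|v|/\eta$ and $|v|\ge9H$.

\subsection{Averaging over pairs of discs}
Put $\epsilon=\delta/\eta^2$. For $z\ne z'$ let $R=|z-z'|$, and let $Z,Z'$ be the discs of radius $\epsilon R$ about $z,z'$. Let $d\mu=(\pi\epsilon^2R^2)^{-2}dz\,dz'$. For distinct points $x,x'$, the set where $x\in Z$ and $x'\in Z'$ has measure $1+O(\epsilon)$, and on it $R=(1+O(\epsilon))|x-x'|$.

A remaining term has $|u|\lesssim\eta\epsilon|v|$. So the set where $x,x+u\in Z$ and $y,y+u\in Z'$ has measure at least $1-C\eta$. On that set, use coordinates with first axis along $z'-z$. From $\tan2\alpha=2\det(v,u)/(|v|^2-|u|^2)$ we get $\alpha=u_2/R+O(\epsilon|u|/R)$. Hence
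\[
(\alpha/\delta)^2=(u_2/\delta R)^2+O(\epsilon\eta^{-2})=(u_2/\delta R)^2+O(\eta).
\]
Therefore
\[
T_\delta\le(1+C\eta)\int_{R\ge H}Q_\delta(f1_Z,f1_{Z'})\,d\mu .
\]
The integrand is at most $B(\delta,\eta)\|f1_Z\|^2\|f1_{Z'}\|^2$. If $R\le12H$, the side test gives the same bound with $C(1+\delta H)$ in place of $B(\delta,\eta)$.

Expand the norms and add \eqref{bad}. In the resulting sum, the coefficient of $f(x)^2f(x')^2$ is at most $C(1+\delta H)$ if $|x-x'|\le11H$. Otherwise it is at most $\max\{C(1+\delta H),(1+C\eta)B(\delta,\eta)\}$. The products $f(x)^2f(x')^2$ sum to $1$. Taking the supremum over $f$ and absorbing the error $O(\eta K(\delta))$ proves the lemma. \qed

\section{Proof of Lemma \ref{B}}\label{secB}

Suppose that the lemma fails. Then for each $n$ there are $X$, $H$ and a pair of width $\epsilon\le1/n$ with
\[
Q:=Q(f,g)>(1-1/n)K(n\epsilon)+n\sqrt H .
\]
The notation $o(1)$ refers to $n\to\infty$. We choose $(f,g)$ to maximize $Q$ among unit vectors supported on $X$ and in the two given discs. We will compute the correlation of two adjacent vertices in two ways.

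\subsection{Setting up}
Draw a term at random with probability proportional to its weight. Varying one value of $f$ or $g$ and using maximality shows that $x$ and $x+u$ have law $f^2$, and that $y$ and $y+u$ have law $g^2$. Take as first axis the line through the barycentres of $f^2$ and $g^2$. Let $a,a',b,b'$ be the second coordinates of $x,x+u,y,y+u$. They have mean zero, and $a'-a=b'-b$. Throughout the two discs we have $v_1=(1+o(1))R$ and $\arg v=O(\epsilon)$.

Let
\[
\Omega=\{u:|u|\ge\sqrt{nH},\ |\theta(u)|\le C\epsilon\},\qquad M=\sup_{\|h\|=1}\sum_{u\in\Omega}P_u(h,h),
\]
with $h$ supported on $X$. Then $M\le(1+o(1))K(n\epsilon)$. By \eqref{angle}, every term with $|u|\ge\sqrt{nH}$ has $u\in\Omega$. By \eqref{short}, the other terms contribute $o(Q)$. More generally they contribute $o(Q)\|f'\|^2\|g'\|^2$ for any $f',g'$ in the two discs. Together with (a), this gives $Q=(1+o(1))M$ and
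\begin{equation}\label{close}
\sum_{u\in\Omega}\big(P_u(f,f)+P_u(g,g)-2P_u(f,g)\big)=o(M).
\end{equation}

Put $\gamma(t)=\PP(|a|\ge t)+\PP(|b|\ge t)$. Every term has $|u_1|\lesssim1+|u_2|$. If $|u_2|\lesssim\sqrt H$ held with probability at least $1/2$, then \eqref{short} would give $Q\lesssim\sqrt H$, which is false for large $n$. In particular $\gamma$ does not vanish identically on $(0,\infty)$. Choose $t>0$ maximizing $t^3\gamma(t)$, and write $\gamma=\gamma(t)$. Then
\begin{equation}\label{tail}
\gamma(st)\le s^{-3}\gamma\qquad(s>0).
\end{equation}
The preceding observation now shows that $t\ge\sqrt H$ for large $n$. So $H/|u|=o(t)$ on $\Omega$, and by \eqref{angle} the terms with $u\in\Omega$ satisfy
\begin{equation}\label{dir}
R\theta(u)=(1+o(1))(b-a)+o(t).
\end{equation}

\subsection{The quantity $\gamma$ is bounded below}
Suppose that $\gamma\to0$ along a subsequence. Let $\Omega_0=\{u\in\Omega:R|\theta(u)|\le t/10\}$. By \eqref{tail} and \eqref{dir}, we have $u\in\Omega_0$ with probability $1-o(1)$. By (a), the sums of $P_u(f,f)$ and of $P_u(g,g)$ over $\Omega_0$ are then at least $(1-o(1))M$. Hence their sums over $\Omega\setminus\Omega_0$ are $o(M)$.

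Let $f^*$ and $g^*$ be the restrictions of $f$ and $g$ to $|x_2|\ge t/3$, so that $\|f^*\|^2\le27\gamma$. Write $g=g_0+g_1$, where $g_0$ is the restriction to $|x_2|<t/6$. By maximality,
\[
Q(f^*,g_1)\le Q\|f^*\|^2\|g_1\|^2=o(\gamma M).
\]
By \eqref{dir}, no term of $Q(f^*,g_0)$ has $u\in\Omega_0$. So (a) gives $Q(f^*,g_0)=o(M)\|f^*\|^2$. By (b) we get $Q(f^*,g)=o(\gamma M)$, and likewise $Q(f,g^*)=o(\gamma M)$.

If $|a|\ge t$, then one of $|a'|,|b'|,|b|$ is at least $t/3$, because $a=a'-b'+b$. In the first case the total weight is at most $Q(f^*,g)$. In the second and third cases it is at most $(Q(f^*,g)Q(f,g^*))^{1/2}$, by Cauchy--Schwarz in (b) and in (c) respectively. The event $|b|\ge t$ is treated in the same way. Thus $\gamma Q=o(\gamma M)$, a contradiction. Therefore $\liminf\gamma>0$.

\subsection{The correlation is positive}
By (b) and (c), both $\EE(a+b)(a'+b')$ and $\EE(a-b')(a'-b)$ are nonnegative. Their sum is
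\[
2\EE(aa'+bb')-\EE(a'-a)(b'-b).
\]
Since $a'-a=b'-b$, the last expectation equals $\EE(a^2+b^2)-\EE(aa'+bb')$. Hence
\begin{equation}\label{corr}
3\,\EE(aa'+bb')\ge\EE(a^2+b^2)\ge\gamma t^2 .
\end{equation}

\subsection{The correlation is not positive}
Fix $T\ge1$ and let $\varphi(x)=2T+\max(-T,\min(T,x_2/t))$. Let $\Omega_1=\{u\in\Omega:R|\theta(u)|\le t\epsilon^{-1/2}\}$. By \eqref{tail} and \eqref{dir}, we have $u\in\Omega_1$ with probability $1-o(1)$. Using \eqref{close} and Cauchy--Schwarz in (a),
\[
Q\,\EE\,\varphi(x)\varphi(x+u)=\sum_{u\in\Omega_1}P_u(\varphi f,g)+o(M)=\sum_{u\in\Omega_1}P_u(\varphi f,f)+o(M).
\]
In a term of the last sum all four vertices lie in one disc, so
\[
|v_2|\lesssim H/|u|+|\theta(u)|\,\epsilon R=o(t).
\]
Thus $\varphi(x+v)=(1+o(1))\varphi(x)$ and $\varphi(x+u+v)=(1+o(1))\varphi(x+u)$. The last sum is therefore at most
\[
(1+o(1))\sum_{u\in\Omega}P_u(\sqrt\varphi f,\sqrt\varphi f)\le(1+o(1))M\big(\EE\varphi(x)\big)^2 .
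\]
So the covariance of $\varphi(x)$ and $\varphi(x+u)$ is at most $o(1)$. By \eqref{tail} it differs from $t^{-2}\EE aa'$ by $O(T^{-1/2})$. Letting $n\to\infty$ and then $T\to\infty$ gives $\limsup t^{-2}\EE aa'\le0$. The same holds for $\EE bb'$. This contradicts \eqref{corr}. \qed

\section{Proof of Lemma \ref{C}}\label{secC}

Let $(f,g)$ be a pair of width $\epsilon=\delta/\eta^2$, and put $\xi(x)=x_2/(\delta R)$.

\subsection{Cutting into strips}
For $a,\omega\in\RR$, let $N(a,\omega)$ be the total weight of the terms of $Q(f,g)$ with
\[
|\xi(x)-a|\le\eta,\qquad|\xi(x+u)-a|\le\eta,\qquad|\xi(v)-\omega|\le\eta^2 .
\]
By Jensen's inequality, $w(\xi(u))$ is at most $1+\eta$ times the average of $w(a-a')$ over $|a-\xi(x)|\le\eta$ and $|a'-\xi(x+u)|\le\eta$. Averaging also over $\omega$, and using Cauchy--Schwarz in (b), we get
\begin{equation}\label{strips}
Q_\delta(f,g)\le\frac{1+\eta}{8\eta^4}\iiint w(a-a')\sqrt{N(a,\omega)N(a',\omega)}\,da\,da'\,d\omega .
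\end{equation}

Write $N=N^{\rm s}+N^{\rm l}$, according to whether $|u|\le\eta^{-3}\sqrt H$ or not. By \eqref{short}, $\iint N^{\rm s}\,da\,d\omega\lesssim\sqrt H$. The integral in \eqref{strips} is a positive semidefinite form in $\sqrt N$, bounded on $L^2$, and $\sqrt N\le\sqrt{N^{\rm s}}+\sqrt{N^{\rm l}}$. So we may replace $N$ by $N^{\rm l}$ at the cost of a factor $1+\eta$ and an additive error $C\eta^{-5}\sqrt H$.

For a term of $N^{\rm l}$ we have $H/(|u|R)\le\eta^6|u|/R\le2\eta^4\delta$. Also $\arg v=\delta\xi(v)+O(\epsilon^2)$, and $\epsilon^2\le\eta^4\delta$. Put $\eta'=\eta+\eta^2$. By \eqref{angle},
\[
\theta(u)\in J_\omega:=[\delta(\omega-\eta\eta'),\ \delta(\omega+\eta\eta')].
\]
Let $f_a$ and $g_b$ be the restrictions of $f$ and $g$ to $|\xi-a|\le\eta'$ and $|\xi-b|\le\eta'$. Define
\[
m(a)=\frac{\|f_a\|^2}{2\eta'},\qquad p(a,\omega)=\frac{\nu_{f_a}(J_\omega)}{2\eta\eta'\|f_a\|^4},
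\]
with $p=0$ if $f_a=0$. Define $m'$ and $p'$ from $g$ in the same way. Then $m$ and $m'$ are probability densities. By (a),
\[
N^{\rm l}(a,\omega)\le8\eta\eta'^3\,m(a)m'(a+\omega)\sqrt{p(a,\omega)p'(a+\omega,\omega)} .
\]
Averaging the definition of $K$ over translations shows that, for all $a,\omega_0$ and $s>0$,
\begin{equation}\label{budget}
\int w\Big(\frac{\omega-\omega_0}s\Big)p(a,\omega)\,d\omega\le K(s\delta),
\end{equation}
and the same holds for $p'$. By Cauchy--Schwarz,
\[
Q_\delta(f,g)\le(1+C\eta)\sqrt{\mathcal J\mathcal J'}+C\eta^{-5}\sqrt H,
\]
where
\[
\mathcal J=\iiint w(a-a')\Psi(a,\omega)\Psi(a',\omega)\,da\,da'\,d\omega,\qquad\Psi(a,\omega)^2=m(a)m'(a+\omega)p(a,\omega),
\]
and $\mathcal J'$ has $p'(a+\omega,\omega)$ in place of $p(a,\omega)$. The substitution $(a,\omega)\mapsto(a+\omega,-\omega)$ puts $\mathcal J'$ in the same form as $\mathcal J$. So it suffices to bound $\mathcal J$ by the maximum in the lemma.

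\subsection{A dichotomy}
Let $\sigma>0$ be a function with $\sigma(b,b')\sigma(b',b)=1$. Write $b=a+\omega$ and $b'=a'+\omega$. Then
\[
2\Psi(a,\omega)\Psi(a',\omega)\le m(a)p(a,\omega)m'(b')\sigma(b,b')+m(a')p(a',\omega)m'(b)\sigma(b',b).
\]
Hence
\begin{equation}\label{V}
\mathcal J\le\sup_a\int p(a,\omega)V(a+\omega)\,d\omega,\qquad V(b)=\int w(b-b')\sigma(b,b')m'(b')\,db' .
\end{equation}
Partition $\RR$ into intervals of length $\kappa$. Draw $b_1$ with density $m'$. Then draw $b_2$ independently from $m'$ conditioned on the interval that contains $b_1$. The point $b_2$ also has density $m'$.

\smallskip\noindent\emph{Case 1: $\PP(|b_1-b_2|>\tau)\ge1/4$.}
Take $\sigma=1$, so that $V=\frac12\EE[w(\cdot-b_1)+w(\cdot-b_2)]$. Put $s=|b_1-b_2|/2\le\kappa/2$. We have
\[
\tfrac12\big(w(t-s)+w(t+s)\big)=e^{-s^2/2}w(t)\cosh(st)\le e^{-s^2/2}w\big(t\sqrt{1-s^2}\big).
\]
By \eqref{budget} and the hypothesis of the lemma, each such function contributes to \eqref{V} at most
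\[
e^{-s^2/2}(1-s^2)^{-(1-\kappa)/2}K(\delta)\le e^{-\kappa s^2/2+s^4/2}K(\delta)\le(1-\kappa s^2/4)K(\delta).
\]
Taking the expectation gives $\mathcal J\le(1-\kappa\tau^2/64)K(\delta)$.

\smallskip\noindent\emph{Case 2: $\PP(|b_1-b_2|>\tau)<1/4$.}
We can choose one point $b_I$ in each interval $I$ of the partition so that $E=\bigcup_I[b_I-\tau,b_I+\tau]$ satisfies $\int_{E^c}m'\le1/4$. Take $\sigma(b,b')=4^{1_E(b)-1_E(b')}$. Then
\[
V\le\tfrac14\,w*m'+w*(m'1_{E^c})+4\cdot1_E\,(w*m').
\]
By \eqref{budget}, the first two terms contribute at most $K(\delta)/2$ to \eqref{V}. For the third, note that
\[
1_E(b)w(b-b')\lesssim\sum_Iw\Big(\frac{b_I-b'}2\Big)w\Big(\frac{b-b_I}\tau\Big),\qquad\sum_Iw\Big(\frac{b_I-b'}2\Big)\lesssim\frac1\kappa .
\]
So it contributes $O(\kappa^{-1}K(\tau\delta))$. \qed

\medskip
This completes the proofs of Theorem \ref{angular} and of \eqref{main2}.

\section{The three-dimensional case}\label{sec3}

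We use the theorem of Killip and Vi\c san \cite[Theorem 1.1]{KV} at the exponent $4$. On a rectangular torus $\TT^3$, if $\hat\phi$ is supported in a ball of radius $N\ge1$, then
\[
\|e^{it\Delta}\phi\|_{L^4([0,1]\times\TT^3)}\lesssim N^{1/4}\|\phi\|_{L^2}.
\]
The centre of the ball is irrelevant by Galilean invariance. The Fej\'er kernel corresponding to $k$ is $O(\min(H,H^{-1}t^{-2}))$ in these units. Summing over unit time intervals, we get
\begin{equation}\label{KV}
S(f)\lesssim NH\|f\|^4\quad\text{for $f$ supported on $\Gamma$ in a ball of radius }N .
\end{equation}

Fix a finite set $X\subset\Gamma$. For $h\ge1$, let $\sigma(h,r)$ be the best constant in $S(f)\le\sigma\|f\|^4$ for $f$ supported on a subset of $X$ of diameter at most $r$ that lies in a slab of thickness $h$. The slab may have any orientation.

Suppose that $f$ and $g$ are supported in balls of radius $r\ge\sqrt H$ whose centres differ by $Re$, with $|e|=1$. Every term has $R|u\cdot e|\le H+4r^2$. Covering both balls by boundedly overlapping slabs normal to $e$ and using (a), we obtain
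\begin{equation}\label{slab}
Q(f,g)\lesssim\sigma\big(C(1+r^2/R),\,2r\big)\|f\|^2\|g\|^2 .
\end{equation}
In the setting of \eqref{red} we may again confine $g$ to a ball of radius $O(r)$, and $r^2/R=\lambda N_2^2/N_1$. So \eqref{main3} follows from \eqref{slab} and the next proposition.

\begin{prop}
We have $\sigma(h,r)\lesssim hH+\min(h,\sqrt H)\log(2+r)$, uniformly in $X$.
\end{prop}

\begin{proof}
Rotate so that the slab is horizontal. On a slab of thickness $1/2$, the map $x\mapsto2\bar x$ is injective with $1$-separated image, and every term has $|2\bar u\cdot2\bar v|\le5H$. So Proposition \ref{linear} applies, with $10H$ in place of $H$.

Split a general $f$ into $O(h)$ such layers $f_j$. Only quadruples of layers with $j_1+j_4=j_2+j_3+O(1)$ interact. H\"older's and Young's inequalities then give
\begin{equation}\label{crude}
\sigma(h,r)\lesssim h\big(H+\log(2+r)\big).
\end{equation}

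Let $\mathcal C$ be the best constant, over all $h$ and $r$, in
\[
\sigma(h,r)\le\mathcal C\big(hH+\sqrt H\log(2+r)\big).
\]
It is finite because $X$ is finite, and it remains to show that $\mathcal C\lesssim1$. Let $A$ be a large constant. For $h\le A\sqrt H$, \eqref{crude} gives the inequality with constant $O(A)$. For $h>A\sqrt H$, apply Lemma \ref{loc} to the support of $f$ with $R_0=Ah$. By \eqref{KV}, $\psi_0\lesssim AhH$.

To bound $\psi(R)$ we may assume $|\bar u|\le|\bar v|$. Every term has $|\bar u\cdot\bar v|\le H+h^2\le2h^2$. There are three kinds of terms.

\emph{Terms with $|\bar u|>h$.} Here $\Theta\le2h/R$. Summed over $R$, these contribute $O(\sigma(h,r)/A)$.

\emph{Terms with $|\bar u|\le h$ and $R\le h^7$.} Cover the support by boundedly overlapping balls of radius $Ch$ and apply \eqref{slab}. The contribution to $\psi(R)$ is
\[
\lesssim\sigma\big(C(1+h^2/R),Ch\big)\lesssim\mathcal C\big(H+Hh^2/R+\sqrt H\log h\big).
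\]
Since $h\ge A$, the sum over $R$ is $O(\mathcal CH(h/A+\log^2h))=O(A^{-1/2}\mathcal ChH)$.

\emph{Terms with $|\bar u|\le h$ and $R>h^7$.} There are $O(h^3)$ possible vectors $u$, and $P_u(f,f)\le\|f\|^4$ for each. If $|\bar u|\ge c/h$, then $\Theta\lesssim h^3/R$. These terms contribute $O(h^6/R)$ to $\psi(R)$, and this sums to $O(1)$.

Two vectors $u$ with $|\bar u|<c/h$ and $|u_3|\le h$ span area $O(c)$. Independent vectors of $\Gamma$ span area at least $\sqrt3/2$. So for small $c$ all the remaining $u$ lie on one line. On that line, $|u\cdot(D-u)|\le H$ has $O(\sqrt H)$ lattice solutions for each $D$. By the diagonal test these terms contribute $O(\sqrt H)$ to $\psi(R)$. There are $O(\log(2+r))$ relevant values of $R$.

Altogether $\mathcal C\lesssim A+A^{-1/2}\mathcal C$. Taking $A$ large finishes the proof.
\end{proof}

\appendix
\section{Sharpness of Theorem \ref{main}}

Let $\Gamma=\ZZ^d$ with $d\in\{2,3\}$, and let $N_2$ be large. We use \eqref{red}, with $r=\lambda N_2$ and $R=\lambda N_1$. In each example $f$ is the indicator of a box of lattice points with sides at most $\rho=r/10$, centred at a lattice point nearest to $-re_1$. We take $g=f(\cdot-Me_1)$, where $M=r+R+O(1)$ is an integer. The first two examples are of the kind used in \cite{FSWW}.

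\smallskip\noindent\emph{The term $N_2^{d-1}/N_1$.} Take a cube of side $\rho$. The two waves have size comparable to their maxima on the set $|z|\le c\lambda/r$, $0\le t\le cH/(rR)$. This gives
\[
\cB_d\gtrsim\lambda^{-d}r^{d-1}H/R=N_2^{d-1}/N_1 .
\]

\smallskip\noindent\emph{The term $1/\lambda$.} Take a $(d-1)$-dimensional cube of side $c\lambda$ orthogonal to $e_1$. Every parallelogram has $|u\cdot v|\le H/2$. So $Q(f,g)\gtrsim\lambda^{d-1}\|f\|^4$, and $\cB_d\gtrsim1/\lambda$.

\smallskip\noindent\emph{The logarithmic terms.} Let $f$ be the indicator of a square of side $\rho$ in $\ZZ^2$, and let $g=f(\cdot-M'e_1)$ for an integer $M'\ge0$. Put $\delta=\rho/(\rho+M')$. We claim that
\begin{equation}\label{rect}
Q(f,g)\gtrsim\delta\log\rho\,\|f\|^4\qquad\text{if }\delta\ge\rho^{-1/4}.
\end{equation}
Let $(q,p)$ be a primitive vector with $1\le p\le c\delta q$ and $\rho^{1/2}\le q\le c\rho$. Take
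\[
u=i(-p,q),\quad1\le i\le c\rho/q,\qquad v=j(q,p),\quad j\ge1,\ |jq-M'|\le c\rho,
\]
and let $x$ lie in the concentric square of side $\rho/2$. For small $c$ this gives $\gtrsim\rho^4/q^2$ terms with $u\cdot v=0$. Different primitive vectors give different terms. By M\"obius inversion, each dyadic range $q\sim V$ in question contains $\gtrsim\delta V^2$ such primitive vectors: the error term is $O(V\log V)$, and $\delta V\ge V^{1/2}$. Summing over $V$ proves \eqref{rect}.

For $d=2$ take $M'=M$, so that $\delta\sim N_2/N_1$. Then \eqref{rect} gives the last term of \eqref{main2}. If $\delta<\rho^{-1/4}$, that term is $O(1/\lambda)$ in any case.

For $d=3$ take a square of side $\rho$ orthogonal to $e_1$. The translation by $Me_1$ does not affect $u\cdot v$. So \eqref{rect} with $M'=0$ gives $\cB_3\gtrsim\lambda^{-3}\log N_2$. This proves \eqref{low3} and completes the proof of Theorem \ref{main}.

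\end{document}
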